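\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}

\title[Number of optimal resource patches]{On the unboundedness of the number of optimal resource patches in convex habitats for the diffusive logistic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the diffusive logistic equation with a lethal boundary, Cantrell and Cosner asked how limited resources should be arranged to give a species the best chance of survival. For positive resources this is the composite membrane problem, and Chanillo, Grieser, Imai, Kurata and Ohnishi conjectured that a convex habitat has a single convex optimal patch. We show that convexity of the habitat gives no universal bound on the number of patches. For every $J$, in all sufficiently high dimensions, there is a convex habitat in which every optimal arrangement has at least $J$ separate patches. The same holds for every arrangement that maximizes the total population when the diffusion rate is close to the extinction threshold. The proof shows that the main patch acts as a point source, whose Green function is made to have many peaks.
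\end{abstract}

\maketitle

\section{Introduction}

We study the steady states of a population that grows logistically and disperses in a habitat with a lethal boundary:
\begin{equation}\label{log}
\begin{cases}
d\,\Delta u+u(m(x)-u)=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded convex domain, $d>0$ is the diffusion rate, and the bounded positive function $m$ describes the resources. Survival is decided by the number
\[
d^*(m):=\sup_{0\ne w\in H^1_0(\Omega)}\frac{\int_\Omega mw^2}{\int_\Omega|\nabla w|^2}.
\]

\begin{proposition}[\cite{CC}]\label{pCC}
Problem \eqref{log} has a positive solution $u_{d,m}$ if and only if $d<d^*(m)$, and this solution is unique.
\end{proposition}

We put $u_{d,m}=0$ for $d\ge d^*(m)$. A basic question is how to get the largest population out of a limited supply of resources. For the no-flux problem, Ni asked for the supremum of $\int u_{d,m}/\int m$. It equals $3$ on an interval \cite{BHL}. Inoue and Kuto \cite{IK} showed that it is infinite on a ball of dimension $n\ge2$, by concentrating all resources on one small patch; see \cite{I} for the Dirichlet condition. To speak of a best arrangement, one therefore also bounds $m$ pointwise. Given $0<m_-<m_+$ and $0<V<|\Omega|$, we set
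\[
\M:=\Big\{m\in L^\infty(\Omega)\ \Big|\ m_-\le m\le m_+,\ \int_\Omega(m-m_-)=(m_+-m_-)V\Big\}.
\]
The connected components of the essential support of $m-m_-$ are called the \emph{patches} of $m$.

For the no-flux problem, the maximizers of the total population fragment as $d\to0$ \cite{MR,MNP2}, whereas in a box they concentrate as $d\to\infty$ \cite{MNP1}. With a lethal boundary, the largest relevant diffusion rate is
\begin{equation}\label{surv}
\overline d:=\max_{m\in\M}d^*(m).
\end{equation}
Problem \eqref{surv} is the survival problem of Cantrell and Cosner \cite{CC}. It is also known as the composite membrane problem \cite{CM,CGIKO}. We refer to \cite{CKT,FMP} for the regularity of its solutions and to \cite{LLNP} for other boundary conditions.

Several results support the view that a single patch is best for survival. A maximizer of \eqref{surv} has one patch if $\Omega$ is convex and symmetric in all coordinate hyperplanes \cite[Theorem 4]{CGIKO}. It has one convex patch if $\Omega$ is smooth and convex and the contrast is small \cite[Theorem 9]{CGIKO}. For sign-changing weights there is one nearly spherical patch when $V$ is small \cite{FV}. Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGIKO} asked whether the optimal set is connected, and conjectured that it is convex whenever $\Omega$ is convex. Our main result shows that the number of patches is in fact unbounded.

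\begin{theorem}\label{main}
For every integer $J\ge1$ there is $n_J$ with the following property. For each $n\ge n_J$ there exist a bounded convex domain $\Omega\subset\R^n$ and constants $0<m_-<m_+$, $0<V<|\Omega|$ and $0<d_0<\overline d$ such that
\begin{enumerate}
\item[(i)] every maximizer of $d^*(m)$ in $\M$ has at least $J$ patches;
\item[(ii)] for every $d\in(d_0,\overline d)$, every maximizer of $\int_\Omega u_{d,m}$ in $\M$ has at least $J$ patches.
\end{enumerate}
\end{theorem}

Thus fragmentation can be optimal at the largest diffusion rates that the species can tolerate, and in a habitat without any bottleneck. For other semilinear equations on convex domains, non-convex level sets were constructed in \cite{HNS,Z}; see also \cite{B} on the maximum points of stable and extremal solutions. In our problem the nonlinearity is dictated by the optimization, and the conclusion has to be proved for all global maximizers, which are not known explicitly.

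The habitat in the proof is built from three factors. A high-dimensional ball forces almost all of the resources into one small core. A very thin interval of slowly varying length pins this core at a point of our choice. In the third factor, which is large, the core acts as a point source. We design this factor so that the peak of its normalized heat kernel falls and rises many times as it moves. Each rise creates a new patch.

Some ingredients are known. Thin directions act as potentials \cite{FS}, and high dimension was used by de Dios Pont \cite{dD} to disprove the hot spots conjecture for convex sets. We also use Agmon's weighted estimates \cite{A}, and we combine symmetrization with a quantitative isoperimetric inequality as in \cite{HN}.

Section 2 constructs the heat kernel. Section 3 constructs the habitat and proves Theorem \ref{main}. Section 4 discusses the scope of the result.

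\section{Construction of a heat kernel with a rising peak}

We write $p^\omega_\tau$ for the Dirichlet heat kernel of a bounded convex domain $\omega\subset\R^q$. It increases with $\omega$, it factorizes over products, and
\begin{equation}\label{gauss}
p^\omega_\tau(\xi,x)\le(4\pi\tau)^{-q/2}e^{-|x-\xi|^2/4\tau}.
\end{equation}
Eigenfunctions in this section are normalized in $L^2$.

\begin{lemma}\label{base}
There is a bounded convex domain $\omega\subset\R^q$ containing $0$, whose first eigenfunction $\varphi>0$, with eigenvalue $\mu$, has a unique maximum point $X\ne0$, and for which
\[
K_\tau(\xi,x):=\frac{e^{\mu\tau}p^\omega_\tau(\xi,x)}{\varphi(0)\varphi(X)}
\]
satisfies
\begin{enumerate}
\item[(a)] $K_\tau(0,X)<1$ for all $\tau>0$;
\item[(b)] $\max_xK_\tau(0,x)<1$ for all $\tau\ge\tau_*$, for some $\tau_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the planar sector of radius $1$ and opening $\pi/4$. We use the following zeros of Bessel functions and of their derivatives \cite[Table 9.5]{AS}:
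\[
j'_{4,1}=5.317\ldots,\quad j_{4,1}=7.588\ldots,\quad j_{4,2}=11.064\ldots,\quad j_{8,1}=12.225\ldots.
\]
Since $j_{4,2}<j_{8,1}$, the first two eigenvalues $\mu_i=j_{4,i}^2$ of $S$ are simple. Their eigenfunctions $\varphi_i$ are multiples of $J_4(j_{4,i}r)\cos4\vartheta$, where $|\vartheta|<\pi/8$. The unique maximum point $Y$ of $\varphi_1>0$ has radius $j'_{4,1}/j_{4,1}>0.70$, and the nodal arc of $\varphi_2$ has radius $j_{4,1}/j_{4,2}<0.69$. So we can choose the sign of $\varphi_2$ to make $\varphi_2(Y)>0$. As $\varphi_2/\varphi_1$ is bounded, $d\nu=(\varphi_1-\delta\varphi_2)\varphi_1\,d\xi$ is a probability measure for a small fixed $\delta>0$.

Put $g=\mu_2-\mu_1$ and
\[
H_\tau(\xi,x)=\frac{e^{\mu_1\tau}p^S_\tau(\xi,x)}{\varphi_1(\xi)\varphi_1(Y)},\qquad
f_\tau(\xi)=e^{g\tau}\big(H_\tau(\xi,Y)-1\big).
\]
The eigenfunction expansion shows that $f_\infty:=\lim_{\tau\to\infty} f_\tau$ exists and that
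\begin{equation}\label{mean}
\int f_\tau\,d\nu=-\delta\,\frac{\varphi_2(Y)}{\varphi_1(Y)}<0\qquad(0<\tau\le\infty).
\end{equation}
Because the maximum point of $\varphi_1$ is unique, it also gives, for each fixed $\xi$,
\begin{equation}\label{maxH}
\max_xH_\tau(\xi,x)=1+e^{-g\tau}\big(f_\infty(\xi)+o(1)\big)\qquad(\tau\to\infty).
\end{equation}

Take independent samples $\xi_1,\xi_2,\dots$ from $\nu$. By \eqref{gauss},
\[
\log H_\tau(\xi,Y)\le C-\log\tau-\log\varphi_1(\xi)-\frac{|\xi-Y|^2}{4\tau}\qquad(\tau\le1).
\]
The law of large numbers thus gives a deterministic $\tau_0>0$ such that, almost surely for all large $N$,
\[
\prod_{i\le N}H_\tau(\xi_i,Y)<1\quad\text{for all }\tau\le\tau_0.
\]
On the compact interval $[\tau_0,\infty]$, the function $f_\tau(\xi)$ is continuous in $\tau$ and is dominated by $C/\varphi_1(\xi)\in L^1(\nu)$. By \eqref{mean} and the uniform law of large numbers, almost surely for all large $N$ we have $\sum_{i\le N}f_\tau(\xi_i)<0$ for all $\tau\in[\tau_0,\infty]$.

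Fix points $\xi_1,\dots,\xi_N$ with both properties, and let $\omega=S^N-(\xi_1,\dots,\xi_N)$. The arithmetic--geometric mean inequality gives (a) for $\tau\ge\tau_0$, and \eqref{maxH} gives (b). Finally $X\ne0$ by (a), since $K_\tau(0,0)\to\infty$ as $\tau\to0$.
\end{proof}

The peak of $K_\tau(0,\cdot)$ therefore starts at $+\infty$, falls below $1$, and then rises to $1$. Taking many copies of $\omega$ amplifies this dip. For $x,\xi\in\omega^M$, put
\[
\rho(x)=\Big(\frac1M\sum_{i}|x_i-X|^2\Big)^{1/2},\qquad
\mathcal A_\tau(\xi,x)=\frac1M\sum_i\log K_\tau(\xi_i,x_i).
\]

\begin{lemma}\label{block}
There are $r_0\in(0,|X|/12)$ and $\eta_0,c,C>0$, independent of $M$ and $\tau$, such that the following hold.
\begin{enumerate}
\item[(i)] $\mathcal A_\tau\le C(1+\log^+(1/\tau))$ everywhere.
\item[(ii)] If $\max_i|\xi_i|\le\eta\le\eta_0$ and $\rho(x)\le3r_0$, then $\mathcal A_\tau\le C\eta$. If also $\rho(x)\ge r_0$, then $\mathcal A_\tau\le-c(1+1/\tau)$.
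\item[(iii)] For a single factor, $K_\tau(\xi,X)\ge1-C(|\xi|+1/\tau)$ if $|\xi|\le\eta_0$ and $\tau\ge1$. Moreover $K_\tau(\xi,0)\ge1$ if $|\xi|^2\le\tau\le\eta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from \eqref{gauss}, the eigenfunction expansion and the interior short-time asymptotics of the heat kernel.

For (ii), take $\eta_0\le|X|/4$. The mean of $|x_i-\xi_i|^2$ is then at least $|X|^2/4$. So \eqref{gauss} gives $\mathcal A_\tau\le-c(1+1/\tau)$ for $\tau\le\tau_1$, where $\tau_1\in(0,\tau_*)$ does not depend on $r_0$.

For $\tau\ge\tau_1$, the kernel $K_\tau$ is Lipschitz in $\xi$ near $0$, uniformly in $x$ and $\tau$. Since $\log K\le K-1$,
\[
\mathcal A_\tau\le\frac1M\sum_iK_\tau(0,x_i)-1+C\eta .
\]
The function $K_\tau(0,x)$ is continuous on $[\tau_1,\infty]\times\overline\omega$. For $\tau\in[\tau_1,\tau_*]$, property (a) gives $K_\tau(0,x)\le1-c_0+C_0|x-X|^2$ with $c_0>0$, and we fix $r_0$ so that $9C_0r_0^2\le c_0/2$.

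For $\tau\in[\tau_*,\infty]$, property (b) gives $K_\tau(0,x)\le1$, with equality only at $(\infty,X)$. Hence $K_\tau(0,x)\le1-c$ when $|x-X|\ge r_0/2$. If $\rho(x)\ge r_0$, a fixed positive proportion of the $x_i$ satisfy this inequality. Decreasing $\eta_0$ completes the proof.
\end{proof}

\section{Construction of a convex habitat with many optimal patches}

We use two known results.

\begin{proposition}[{\cite[Theorems 1, 4 and 13]{CGIKO}}]\label{pCG}
The maximum in \eqref{surv} is attained. Every maximizer has the form $m=m_-+(m_+-m_-)\chi_E$ with $E=\{v>t\}$ and $t>0$, where $v\in H^1_0(\Omega)\cap C(\overline\Omega)$ is a positive solution of $-\overline d\,\Delta v=mv$. If the convex domain $\Omega$ is symmetric in a hyperplane, then $v$ is symmetric in it and decreases away from it.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.1]{FiMP}}]\label{pFMP}
For every set $A\subset\R^N$ of finite perimeter with $0<|A|<\infty$, there is a ball $A'$ of the same volume such that
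\[
\Big(\frac{|A\triangle A'|}{|A|}\Big)^2\le CN^{17}\Big(\frac{\operatorname{Per}A}{\operatorname{Per}A'}-1\Big),
\]
where $C$ is an absolute constant.
\end{proposition}

Theorem \ref{main} will follow from the next, more precise statement.

\begin{theorem}\label{tech}
Fix $J\ge1$. For all large $n$ there exist a bounded convex domain $\Omega\subset\R^n$, a class $\M$ with $\overline d=1$, pairwise disjoint open sets $\Omega_0,\dots,\Omega_J\subset\Omega$ and points $X_j\in\Omega_j$ $(1\le j\le J)$ such that, for every maximizer of \eqref{surv},
\begin{equation}\label{goal}
v\le t/2\ \text{ on }\Omega\setminus(\Omega_0\cup\dots\cup\Omega_J),\qquad v(X_j)\ge2t\quad(1\le j\le J).
\end{equation}
\end{theorem}

\begin{proof}
Throughout, $n$ is large. Set
\begin{gather*}
h=\lceil\log n\rceil,\qquad L=\exp(h^{3/2}),\qquad M_j=h^{2(J+1-j)},\\
\gamma=L^{-2J-2},\qquad \e=e^{-\sqrt n},\qquad a=\e^2 .
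\end{gather*}
The constants $c,C>0$ may depend on $J$ and may change from line to line. They do not depend on $n$ or on the maximizer. We write $P$ for a factor of the form $n^C$ and $\Pi$ for a factor of the form $\exp(h^C)$. The notation $f\approx g$ means $\Pi^{-1}\le f/g\le\Pi$. Note the hierarchy
\[
P\ll L,\qquad L^C\ll e^{ch^2},\qquad \Pi\ll\e^{-c},\qquad \e^{-C}\ll e^{cn}.
\]
Norms without a subscript are $L^2$ norms.

\medskip
\noindent\emph{Step 1. The habitat.}
With $\omega$ from Lemma \ref{base}, let
\[
D=\prod_{j=1}^J(L^j\omega)^{M_j}\subset\R^\ell,\qquad \ell=q\sum_jM_j\le h^C,\qquad k=n-1-\ell .
\]
Let $B$ be the unit ball of $\R^k$, and define the convex domain
\[
\Omega=\{(x,y,z)\in D\times\R\times B\mid |y|<a(x)\},\qquad a(x)=a(1-\e a^2|x|).
\]
Let $\mu_D$ and $\beta$ be the first eigenvalues of $D$ and $B$. Put
\[
\lambda_0=\Big(\frac\pi{2a}\Big)^2,\quad \lambda_1=\mu_D+\beta-\gamma,\quad\lambda=\lambda_0+\lambda_1,\quad Q(w)=\int_\Omega\big(|\nabla w|^2-\lambda w^2\big).
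\]
Since $\Omega\subset D\times(-a,a)\times B$, every $w\in H^1_0(\Omega)$ supported in $|z|\le r\le1$ satisfies
\begin{equation}\label{coer}
Q(w)\ge\big(\gamma+\beta(r^{-2}-1)\big)\|w\|^2 .
\end{equation}
We define
\[
\alpha(V)=\min\Big\{Q(w)\ \Big|\ w\in H^1_0(\Omega),\ F\subset\Omega,\ |F|\le V,\ \int_Fw^2=1\Big\}.
\]
By \eqref{coer} and the Sobolev embedding, the minimum is attained, positive and continuous in $V$.

We take $m_-=\lambda$ and $m_+=\lambda+\alpha$ with $\alpha=\alpha(V)$; the volume $V$ is chosen below. Then $\overline d=1$. For any maximizer we normalize $v$ so that
\begin{equation}\label{EL}
-\Delta v-\lambda v=\alpha\chi_Ev,\qquad E=\{v>t\},\qquad |E|=V,\qquad\int_Ev^2=1 .
\end{equation}
By Proposition \ref{pCG}, $v$ is radial and nonincreasing in $z$.

The heat kernel of $D$ can be written as
\[
e^{\mu_D\tau}p^D_\tau(\xi,x)=\Gamma\,\K_\tau(\xi,x),\qquad
\K_\tau(\xi,x)=\prod_{j=1}^J\prod_{i=1}^{M_j}K_{\tau/L^{2j}}\Big(\frac{\xi_{ji}}{L^j},\frac{x_{ji}}{L^j}\Big),
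\]
where $\Gamma=\prod_j(L^{-jq}\varphi(0)\varphi(X))^{M_j}\approx1$. By Lemma \ref{block}(i), $\K_\tau\le\Pi$ for $\tau\ge1$.

\medskip
\noindent\emph{Step 2. The size of the volume.}
Let $\psi=\psi(|z|)>0$ be the $L^2$-normalized first eigenfunction of $B$, extended by zero. Recall that $\beta=(1/4+o(1))k^2$. The function $f=-r\psi'/\psi$ satisfies $f(0)=0$ and
\[
rf'=\beta r^2-(k-2)f+f^2 .
\]
The right-hand side is negative if $f=0.49k$ and $r\le0.99$. Hence $f\le0.49k$ on $[0,0.99]$. For $0<r\le s\le0.99$ this gives
\begin{equation}\label{psi}
\psi(r)\le\Big(\frac sr\Big)^{0.49k}\psi(s),\qquad
\int_{|z|<r}\psi^2\le50\,|B|s^k\psi(s)^2\Big(\frac rs\Big)^{0.02k}.
\end{equation}
As $\psi$ decreases, it follows that $51|B|\psi(s)^2\ge1$. In particular $\psi\ge1$ on $|z|\le0.99$. Also
\[
-r^{k-1}\psi'(r)=\beta\int_0^rs^{k-1}\psi\,ds\ge\beta r^k\psi(r)/k,
\]
so $\psi(r)\le e^{-kr^2/10}\psi(0)$. Finally, \eqref{gauss} at time $1/k$ gives $\psi(0)\le e^{\beta/k}(k/8\pi)^{k/4}$. Together with $|B|\le(2\pi e/k)^{k/2}$, this yields $|B|\psi(0)^2\le2^k$.

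These bounds show that $|B|r^k\psi(r)\psi(0)$ is at most $(2/3)^k$ at $r=1/3$. At $r=0.95$ it is at least $r^ke^{kr^2/10}/51\ge e^{cn}$.

Let $\Psi(b)$ be the integral of $\psi(z)$ over the centered ball of volume $b$ in $\R^\ell\times\R^k$. If this ball has radius $r\in[1/4,0.99]$, it lies between the sets $\{|x|<1/n,\ |z|<r-1/n\}$ and $\{|x|<1,\ |z|<r\}$. So $b\approx|B|r^k$ and, by \eqref{psi}, $\Psi(b)\approx b\,\psi(r)$. By continuity there is a ball, of radius $R\in[1/3,0.95]$ and volume $b_0$, with
\begin{equation}\label{tune}
\Gamma\psi(0)\Psi(b_0)=L .
\end{equation}
It follows that
\begin{equation}\label{small}
b_0\psi(R)^2\approx\psi(R)/\psi(0)\le e^{-cn}.
\end{equation}
Scaling and \eqref{psi} also give
\begin{equation}\label{Psi}
\Psi(\sigma b)\le\max\{\sigma,\sigma^{0.51}\}\,\Psi(b)\qquad(\sigma>0,\ b\le b_0).
\end{equation}
We put $V_0=ab_0$.

\medskip
\noindent\emph{Step 3. Localization in $z$ and the choice of $V$.}
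Let $V\in[V_0/4,V_0]$. The first eigenvalue of $(-a(x),a(x))$ is $\lambda_0+\Lambda(x)$, where
\[
4\e|x|\le\Lambda(x)\le5\e|x| .
\]
Let $a_1$ be the value of $a(x)$ at $|x|=1$. Test $\alpha(V)$ with the first eigenfunction of the product of $(-a_1,a_1)$ and the centered ball of volume $b_0/8$. This gives $\alpha\le Cn^2$. Hence $\|v\|^2\le\alpha/\gamma\le\Pi$.

The $z$-sections of $E$ are centered balls. So $E\cap\{|z|>0.96\}\subset A\times B$ for a set $A\subset\R^{\ell+1}$ with $|A|\le V/(0.96^k|B|)\le e^{-cn}$. Apply the Sobolev inequality in $\R^{\ell+1}$, whose constant is bounded in $\ell$. For all $w\in H^1_0(\Omega)$ we get
\[
\alpha\int_{E\cap\{|z|>0.96\}}w^2\le C\alpha|A|^{2/(\ell+1)}(1+\lambda/\gamma)\,Q(w)\le\tfrac12Q(w).
\]
For a Lipschitz function $g$, equation \eqref{EL} gives
\begin{equation}\label{IMS}
Q(gv)=\int|\nabla g|^2v^2+\alpha\int_Eg^2v^2 .
\end{equation}
Thus $Q(gv)\le2\int|\nabla g|^2v^2$ if $g$ vanishes on $|z|\le0.96$.

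First take $g=e^{c'n\delta(z)}-1$, where $\delta(z)$ is the distance to the complement of the shell $0.96<|z|<0.99$. By \eqref{coer},
\[
cn^2\int g^2v^2\le4c'^2n^2\int(g^2+1)v^2 .
\]
For small $c'$ this implies $\int_{0.97\le|z|\le0.98}v^2\le e^{-cn}$.

Next let $\zeta(|z|)$ be the piecewise linear cutoff equal to $1$ on $|z|\le0.97$ and to $0$ on $|z|\ge0.98$. From now on $w=\zeta v$. Taking $g=1-\zeta$ and $g=\zeta$, and using \eqref{coer}, we obtain
\begin{equation}\label{w}
\|v-w\|\le e^{-cn},\qquad Q(w)\le\alpha+e^{-cn},\qquad \tfrac12\le\|w\|\le C,\qquad\alpha\ge cn^2 .
\end{equation}

Now let $V\in[V_0/2,V_0]$, and take the function $w$ belonging to the volume $V/2$. Replace it by $2^{-1/2}w(x,y,2^{-1/k}z)$, and dilate $E\cap\{|z|\le0.98\}$ in the same way. The new set lies in $\Omega$ and has volume at most $V$. The form $Q$ decreases by at least $(1-2^{-2/k})\beta\|w\|^2\ge cn$. Hence there is $\kappa=c/n$ such that
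\begin{equation}\label{margin}
\alpha(V/2)\ge(1+\kappa)\,\alpha(V)\qquad(V_0/2\le V\le V_0).
\end{equation}

We fix $V$ as a minimum point of $V^\kappa\alpha(V)$ on $[V_0/2,V_0]$. Since $2^\kappa<1+\kappa$, we have $V>V_0/2$. In the rest of the proof, $(v,t,E)$ belongs to an arbitrary maximizer for this $V$.

Let $t'>t$, and remove from $E$ a subset of $\{t<v<t'\}$ of small measure $\sigma V$. Since $Q(v)=\alpha$, the choice of $V$ gives
\[
1-t'^2\sigma V\le\frac{\alpha(V)}{\alpha((1-\sigma)V)}\le(1-\sigma)^\kappa\le1-\kappa\sigma .
\]
Letting $t'\to t$, and using $\int_Ev^2=1$, we get
\begin{equation}\label{t}
\kappa\le t^2V\le1 .
\end{equation}

\medskip
\noindent\emph{Step 4. The core is pinned and round.}
Let $\theta_x(y)$ and $\theta(y)$ be the positive normalized first eigenfunctions of $(-a(x),a(x))$ and $(-a_1,a_1)$, extended by zero. Then $\|\theta_x-\theta\|_{L^2(\R)}\le a$ for $x\in D$. Put
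\[
W(x,z)=\Big(\int w^2\,dy\Big)^{1/2}\in H^1_0(D\times B),\qquad Q_1(W)=\int\big(|\nabla W|^2-\lambda_1W^2\big)\ge0 .
\]
Let $w^\perp$ be the part of $w$ orthogonal to $\theta_x$ on each $y$-interval. Since $|\nabla W|^2\le\int|\nabla_{x,z}w|^2dy$,
\begin{equation}\label{red}
Q_1(W)+\int\Lambda W^2+3\lambda_0\|w^\perp\|^2\le Q(w)\le\alpha+e^{-cn}.
\end{equation}
As $w\ge0$, we have $\|w-W\theta_x\|\le2\|w^\perp\|$. Therefore
\begin{equation}\label{frozen}
\|v-W\theta\|\le Cna\le\e .
\end{equation}

Let $W^*$ be the symmetric decreasing rearrangement of $W$ in $\R^{n-1}$. Its support has volume at most $0.98^k|B||D|$, and hence radius less than $0.99$. So $W^*\theta\in H^1_0(\Omega)$. This function is equimeasurable with $W\theta$. By \eqref{frozen}, its square has integral at least $1-Cna$ over some set of volume $V$. The definition of $\alpha$ gives
\[
\alpha(1-Cna)\le Q(W^*\theta)\le Q_1(W^*)+C\e .
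\]
Comparing this with \eqref{red}, we find
\begin{equation}\label{deficit}
\big(\|\nabla W\|^2-\|\nabla W^*\|^2\big)+\e\int|x|W^2\le C\e .
\end{equation}
Both terms are nonnegative. The bound on the second gives $\int_{|x|>n^2}v^2\le Cn^{-2}$. By \eqref{t},
\begin{equation}\label{pin}
|E\cap\{|x|>n^2\}|\le V/2 .
\end{equation}

To use the first term, write $b=V/a$, $T=t\sqrt a$, $A_s=\{W>s\}$ and $\nu(s)=|A_s|$. By \eqref{w} and \eqref{t},
\begin{equation}\label{cheb}
\kappa\le T^2b\le1,\qquad \nu(s)\le Cs^{-2}\le Cnb\,(T/s)^2 .
\end{equation}
Let $\Xi(s)=\operatorname{Per}A_s-\operatorname{Per}\{W^*>s\}\ge0$. The coarea proof of the P\'olya--Szeg\H{o} inequality (see \cite{CF}) gives
\[
\|\nabla W\|^2-\|\nabla W^*\|^2\ge\int\frac{(\operatorname{Per}A_s)^2-(\operatorname{Per}\{W^*>s\})^2}{-\nu'(s)}\,ds\ge\int\frac{\Xi(s)^2}{-\nu'(s)}\,ds .
\]
Hence $\int_{T/4}^\infty\Xi\,ds\le(C\e\,\nu(T/4))^{1/2}$.

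The perimeter of a ball of radius less than $1$ exceeds its volume. So Proposition \ref{pFMP} provides balls $A_s'$ with $|A'_s|=\nu(s)$ and $|A_s\triangle A_s'|\le P(\nu(s)\Xi(s))^{1/2}$. We may assume that their centers lie on $\{z=0\}$, at the cost of a factor $2$. Indeed, $A_s$ is even in $z$, and the intersection of a ball with its reflection lies in the ball of the same radius about the midpoint. The Cauchy--Schwarz inequality and \eqref{cheb} now yield
\begin{equation}\label{round}
\int_{T/4}^\infty|A_s\triangle A_s'|\,ds\le P\e^{1/4}Tb,\qquad\int_{A_s'}\psi=\Psi(\nu(s)).
\end{equation}

\medskip
\noindent\emph{Step 5. The strength of the source.}
Put $I=at\Psi(b)$ and $\delta=n^{-3}$. Then $I\approx V^{1/2}\psi(R)$. By \eqref{tune} and \eqref{Psi},
\begin{equation}\label{level}
tL/2\le\Gamma\psi(0)I/a\le tL .
\end{equation}
With $E_0=E\cap\{|y|\le\delta a,\ |z|\le0.98\}$, we claim that
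\begin{equation}\label{charge}
P^{-1}I\le\int_{E_0}v\psi\le\int_Ev\psi\le PI .
\end{equation}
It is essential here that the loss is only polynomial in $n$.

Splitting $E$ at $|z|=R$ and using \eqref{psi}, we get
\begin{equation}\label{crude}
\|\psi\|_{L^2(E)}\le\Pi I .
\end{equation}
Let $\bar\psi=\min\{\psi,\e^{-1/10}\psi(R)\}$. By \eqref{psi}, $\bar\psi=\psi$ unless $(|z|/R)^{0.49k}<\e^{1/10}$, and so
\begin{equation}\label{trunc}
\|\psi-\bar\psi\|_{L^2(B)}\le\e^cb^{1/2}\psi(R).
\end{equation}
In particular $\int_Ev(\psi-\bar\psi)=o(I)$.

We first prove the upper bound. At a point of $E$, either $v\le2|v-W\theta|$ or $v\le2W\theta$. By \eqref{frozen}, the points of the first kind contribute $o(I)$ to $\int_Ev\bar\psi$. At points of the second kind $W\ge T/3$, and so $W\le4(W-T/4)$. Hence
\begin{align*}
\int_Ev\psi&\le C\sqrt a\int_{T/4}^\infty\int_{A_s}\bar\psi\,dx\,dz\,ds+o(I)\\
&\le C\sqrt a\int_{T/4}^\infty\Psi(\nu(s))\,ds+o(I)\le PI .
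\end{align*}
The second inequality uses \eqref{round}. The third uses \eqref{Psi}, \eqref{cheb} and $2\cdot0.51>1$.

For the lower bound, let $Z=\{|v-W\theta|>\delta t/4\}$. By \eqref{frozen} and \eqref{t}, $|Z|\le P\e^2V$. At a point of $E\setminus Z$ where $W\le(1+\delta)T$, we have $W>T/2$ and $\cos(\pi y/2a_1)\ge1-2\delta$. Thus
\[
V\le|Z|+Ca\sqrt\delta\,\nu(T/2)+2a\,\nu((1+\delta)T).
\]
By \eqref{cheb}, this gives $\nu((1+\delta)T)\ge b/4$. By \eqref{round}, there is $s\in[(1+\delta/2)T,(1+\delta)T]$ with $|A_s\triangle A_s'|\le P\e^{1/4}b$. For this $s$, \eqref{Psi} and \eqref{trunc} give
\[
\int_{A_s}\bar\psi\ge\Psi(b/4)-o(\Psi(b))\ge\Psi(b)/5 .
\]
Every point outside $Z$ with $(x,z)\in A_s$ and $|y|\le\delta a$ belongs to $E_0$. Therefore
\[
\int_{E_0}v\psi\ge t\big(2\delta a\Psi(b)/5-|Z|\max\bar\psi\big)\ge\delta I/5 ,
\]
and \eqref{charge} is proved.

\medskip
\noindent\emph{Step 6. Short and long times.}
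By \eqref{EL},
\[
v=\alpha\int_0^\infty e^{\lambda\tau}e^{\tau\Delta}(\chi_Ev)\,d\tau=v_1+v_2 ,
\]
where $v_1$ is the integral over $\tau\le n^3$ and $v_2$ is the rest. We write $(\xi,y',z')$ for the source point, and compare $p^\Omega_\tau$ with the kernel of $D\times(-a,a)\times B$.

The spectral gap of $B$ is at least $k-1$. So for $\tau\ge n^3$ the eigenfunction expansion gives
\begin{equation}\label{ball}
\big|e^{\beta\tau}p^B_\tau(z,z')-\psi(z)\psi(z')\big|\le e^{\beta-(\tau-1)}\sup p^B_1\le e^{-n^2}.
\end{equation}
Consequently
\begin{equation}\label{long}
e^{\lambda\tau}p^\Omega_\tau\le\frac{2\Gamma}a\,e^{-\gamma\tau}\,\K_\tau(\xi,x)\big(\psi(z)\psi(z')+e^{-n^2}\big)\qquad(\tau\ge n^3).
\end{equation}
With \eqref{crude} and \eqref{small}, this shows that
\begin{equation}\label{floor}
\|v_2\|_{L^2(E)}\le\Pi a^{-1}\big(I^2+e^{-n^2}V\big)\le e^{-cn}.
\end{equation}

For short times, note that $\mu_Dn^3\le1$ and that $e^{(\lambda_0+\beta)\tau}\sup p_\tau^{(-a,a)\times B}$ is nonincreasing in $\tau$. By \eqref{gauss},
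\begin{equation}\label{short}
e^{\lambda\tau}p^\Omega_\tau\le C\min\{\tau,a^2\}^{-n/2}e^{-|x-\xi|^2/4\tau}\qquad(\tau\le n^3).
\end{equation}
Since $\int_Ev\le V^{1/2}\le1$, the sources with $|\xi-x|\ge n^4$ contribute at most $e^{-n^4}$ to $v_1(x,y,z)$. Since $v\le e^{(\lambda+\alpha)a^2}e^{a^2\Delta}v$, we also have $\|v\|_\infty\le\exp(Cn^{3/2})$.

For $U\subset\R^\ell$, let $U^{(s)}$ be its $s$-neighborhood, and put
\[
E_U=E\cap\{x\in U\},\qquad N(U)=\|v\|_{L^2(E_U)}\le1 .
\]
If $|F|\le V/2$, then by \eqref{margin} the operator $\alpha\chi_F(-\Delta-\lambda)^{-1}\chi_F$ has norm at most $(1+\kappa)^{-1}$ on $L^2$. All kernels are positive, so \eqref{pin} gives
\begin{equation}\label{iter}
\|v_1\|_{L^2(E_U)}\le\frac{N(U^{(n^4)})}{1+\kappa}+e^{-n^4}\qquad\text{whenever }U^{(n^4)}\subset\{|x|>n^2\}.
\end{equation}
Add \eqref{floor} and iterate $n^3$ times, starting from $U=\{|x|>n^8\}$. With \eqref{crude} we obtain
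\begin{equation}\label{halo}
N(\{|x|>n^8\})\le e^{-cn},\qquad\int_{E\cap\{|x|>n^8\}}v\psi\le e^{-cn}I .
\end{equation}

\medskip
\noindent\emph{Step 7. The valleys.}
Let
\[
\rho_j(x)=\Big(\frac1{M_j}\sum_i|L^{-j}x_{ji}-X|^2\Big)^{1/2}.
\]
For $0\le j\le J$, let $\Omega_j$ be the part of $\Omega$ where $\rho_1,\dots,\rho_j<2r_0$ and $\rho_{j+1}>2r_0$; the last condition is dropped for $j=J$. These sets are open and disjoint. The rest of $\Omega$ lies over
\[
\Sigma=\bigcup_{j=1}^J\{x\in D\mid\rho_1,\dots,\rho_{j-1}<2r_0,\ \rho_j=2r_0\}.
\]

Let $x\in D\cap\Sigma^{(n^{11})}$. For some $j$ we have $\rho_1,\dots,\rho_j\le3r_0$ and $\rho_j\ge r_0$; in particular $|x|\ge cL$. For $|\xi|\le n^8$ and all $\tau>0$, Lemma \ref{block} gives
\[
\log\K_\tau(\xi,x)\le\frac{C\ell n^8}L-cM_j\Big(1+\frac{L^{2j}}\tau\Big)+C\sum_{i>j}M_i\Big(\log L+\frac{L^{2j}}\tau\Big)\le-ch^2 .
\]
Here we used $\sum_{i>j}M_i\le2M_j/h^2$ and $\log L=h^{3/2}$. Insert this in \eqref{long}, and use \eqref{halo} and $\K_\tau\le\Pi$ for the sources with $|\xi|>n^8$. By \eqref{level} and \eqref{charge},
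\begin{equation}\label{v2}
v_2\le tL\gamma^{-1}\big(Pe^{-ch^2}+e^{-cn}\big)\le t/L\qquad\text{over }\Sigma^{(n^{11})}.
\end{equation}

At points of $E$ over this set we therefore have $v\le v_1+v/L$. Since $1/L\ll\kappa$, \eqref{iter} becomes
\[
N(U)\le(1-c/n)\,N(U^{(n^4)})+2e^{-n^4}\qquad\text{whenever }U^{(n^4)}\subset\Sigma^{(n^{11})}.
\]
After $n^6$ iterations we get $N(\Sigma^{(n^4)})\le Pe^{-n^4}$.

We now estimate $v_1$ at a point over $\Sigma$, in three parts.
\begin{itemize}
\item The sources with $|\xi-x|\ge n^4$ contribute at most $e^{-n^4}$.
\item The times $\tau\le e^{-n^2}$ contribute at most $C\alpha e^{-n^2}\|v\|_\infty$.
\item By \eqref{short}, the remainder is at most $Pe^{n^3}N(\Sigma^{(n^4)})$.
\end{itemize}
All three tend to zero, while $t\ge1$ by \eqref{t} and $V\le a$. Together with \eqref{v2}, this proves the first half of \eqref{goal}.

\medskip
\noindent\emph{Step 8. The peaks.}
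For $1\le j\le J$, let $x^j\in D$ be the point whose entries in the $i$-th block all equal $L^iX$ if $i\le j$, and $0$ if $i>j$. Then $X_j=(x^j,0,0)\in\Omega_j$.

Take $\tau\in[L^{2j+1},L^{2j+1}+1]$ and $|\xi|\le n^8$. By Lemma \ref{block}(iii), each factor of $\K_\tau(\xi,x^j)$ in the first $j$ blocks is at least $1-Cn^8/L$. Each of the other factors is at least $1$. So $\K_\tau(\xi,x^j)\ge1/2$.

The habitat contains $D\times(-a_-,a_-)\times B$, where $a_-=\inf_Da(x)$, and $(\gamma+\sup_D\Lambda)\tau\to0$. Recall \eqref{ball} and that $\psi\ge1$ on $|z|\le0.99$. For the sources in $E_0\cap\{|\xi|\le n^8\}$ we get
\[
e^{\lambda\tau}p^\Omega_\tau\big((\xi,y',z'),X_j\big)\ge c\,\Gamma a^{-1}\psi(0)\psi(z').
\]
Integrate over these sources and times. By \eqref{level}, \eqref{charge} and \eqref{halo},
\[
v(X_j)\ge P^{-1}\Gamma\psi(0)I/a\ge tL/P\ge2t .
\]
This completes the proof of Theorem \ref{tech}.
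\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Omega$ and $\M$ from Theorem \ref{tech}. By \eqref{goal}, the compact set $\overline E$ lies in $\Omega_0\cup\dots\cup\Omega_J$ and meets each of $\Omega_1,\dots,\Omega_J$. This proves (i).

For (ii), the dimension $n$ is now fixed. Maximizers of the total population exist by weak-$*$ compactness of $\M$. Let $d_i\uparrow1$, let $m_i$ be a maximizer for $d_i$, and put $u_i=u_{d_i,m_i}$. By Proposition \ref{pCC}, $u_i>0$. It suffices to show that $m_i$ has at least $J$ patches along a subsequence.

The operator $-d_i\Delta-m_i+2u_i$ has a positive principal eigenvalue. Let $\phi_i>0$ solve
\[
(-d_i\Delta-m_i+2u_i)\phi_i=1,\qquad \phi_i\in H^1_0(\Omega).
\]
The derivative of $m\mapsto\int u_{d_i,m}$ at $m_i$ is $\eta\mapsto\int\eta\,u_i\phi_i$. Hence $m_i$ maximizes $\int mf_i$ over $\M$, where
\[
f_i=\frac{u_i\phi_i}{\|u_i\|_\infty\|\phi_i\|_\infty}.
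\]
So there is $c_i$ such that $m_i=m_+$ a.e.\ on $\{f_i>c_i\}$ and $m_i=m_-$ a.e.\ on $\{f_i<c_i\}$.

We have $u_i\le m_+$, and $(-\Delta)^{-1}:L^\infty(\Omega)\to C(\overline\Omega)$ is compact. Along a subsequence, $m_i\to m\in\M$ weakly-$*$, and $u_i$ converges uniformly to a nonnegative solution of \eqref{log} with $d=1$. This limit is zero because $d^*(m)\le1$. The equations for $u_i$ and $\phi_i$ give $\int u_i^2\phi_i=\int u_i$, and so $\|\phi_i\|_\infty\to\infty$.

Along a further subsequence, $u_i/\|u_i\|_\infty$ and $\phi_i/\|\phi_i\|_\infty$ therefore converge uniformly to nonnegative solutions of $-\Delta v=mv$ with maximum $1$. Thus $d^*(m)=1$, the weight $m$ is a maximizer of \eqref{surv}, and both limits equal its principal eigenfunction $v$. Let $t$ be the corresponding level. Then $f_i\to v^2$ uniformly, and
\[
|\{f_i>c_i\}|\le V\le|\{f_i\ge c_i\}| .
\]
The distribution function of $v$ is strictly decreasing, so $c_i\to t^2$. By \eqref{goal}, for large $i$ the support of $m_i-m_-$ lies in $\Omega_0\cup\dots\cup\Omega_J$ and contains $X_1,\dots,X_J$. This proves (ii).
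\end{proof}

\section{Concluding remarks}

The corners of our habitat play no role. Let $\Omega^i$ be smooth uniformly convex domains increasing to $\Omega$, and keep $m_\pm$ and $V$. The optimal values in \eqref{surv} tend to $1$. The optimal eigenfunctions, normalized to have maximum $1$ and extended by zero, are bounded by a fixed multiple of the torsion function of $\Omega$. By interior estimates, a subsequence converges uniformly to an optimal eigenfunction of $\Omega$, and the levels converge as in the last proof. Hence \eqref{goal} holds in $\Omega^i$ for large $i$, with $2t/3$ and $3t/2$ in place of $t/2$ and $2t$. So the domain in Theorem \ref{main} can be taken smooth and uniformly convex.

For constant $m$, the principal eigenfunction of a convex domain is log-concave \cite{BL}. In contrast, the optimal eigenfunction in Theorem \ref{tech} has at least $J$ separated local maxima, although it solves the autonomous equation $-\Delta v=\lambda v+\alpha v\chi_{\{v>t\}}$. In ecological terms, emigrants from the core accumulate at several distant sites, and it pays to supply resources at each of them. These outlying patches are very small: by \eqref{t} and \eqref{halo}, they hold at most a fraction $e^{-cn}$ of the volume $V$.

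The proof needs a high dimension, and we have not estimated $n_J$. It also needs a positive background level $m_-$, close to the first eigenvalue of the habitat, so that emigrants can travel far. It therefore gives no information on planar or three-dimensional habitats, or on weights with $m_-\le0$. Nor does it decide whether the number of optimal patches in a convex habitat is bounded by a constant depending only on the dimension.

\end{document}
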